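# The Specht modules with two composition factors in odd characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be an odd prime. We classify the partitions whose Specht module for the symmetric group has exactly two composition factors in characteristic $p$. Fayers did this for self-conjugate partitions, in order to find the irreducible representations of the alternating group that stay irreducible modulo $p$; we remove the self-conjugacy hypothesis. We also classify the modules of length two among Weyl modules in characteristic $p$, and among Specht modules for Iwahori–Hecke algebras at a complex root of unity of order at least $3$. The proofs combine restriction functors, graded decomposition numbers and abacus combinatorics.

## 1. Introduction

The decomposition matrices of the symmetric groups are unknown, but one may hope to describe their simplest rows. The irreducible Specht modules in odd characteristic were classified by James, Mathas, Lyle and Fayers (see [F1]). The next case, composition length two, arises from the alternating group. By [F3], finding the irreducible characters of $\mathfrak A_n$ that remain irreducible modulo $p$ comes down to finding the *self-conjugate* partitions with a Specht module of length two, and the main theorem of [F4] lists these. Length two is also understood for hooks, two-part partitions and Rouquier blocks. We know of no earlier classification for arbitrary partitions, and we give one here.

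The answer is stated up to conjugation and the runner swaps introduced by Scopes [S]. It consists of certain partitions in Rouquier blocks, the hooks, the partition $(3^3)$, and two families obtained by attaching an extra runner to a hook or a two-part partition. One Rouquier family involves the Weyl modules of length two, so we classify these as well.

As in [F4], the basic step is to remove all removable nodes of one residue, which cannot increase the composition length. We first work with the Hecke algebra in characteristic zero, where composition factors have degrees. If the beads on one runner all precede the spaces on the others, runner removal and the Steinberg tensor product theorem reduce the problem to Weyl modules, which we treat using the Jantzen–Schaper formula. If neither the partition nor its conjugate has such a runner, a crystal argument on three adjacent runners and a count of hooks leave only the hook partitions and $(3^3)$. Finally we determine which of these modules keep their length in characteristic $p$.

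Characteristic $2$ is not covered, nor are Hecke algebras with $q\ne1$ in positive characteristic.

## 2. Representation theory of the symmetric group

### 2.1. Partitions and the abacus

Fix $e\ge2$. The *abacus display* of $\lambda$ has *beads* at the integers $\lambda_i-i$ and *spaces* at all other integers. We identify displays differing by a translation, and call larger integers *later*. Conjugation reverses the order of the positions and exchanges beads with spaces.

A *runner* is a residue class modulo $e$. Read by itself, a runner displays a partition, its *quotient*; the runner is *flush* if this is empty. A runner is a *bottom runner* if its beads precede all spaces on the other runners. It is a *top runner* if its spaces follow all beads on the other runners.

A *divisible hook* is a pair $(x,x+ke)$ with $k\ge1$, consisting of a space and a later bead. The *weight* of $\lambda$ is the number of these. Following [F2], the hook is *steep* if fewer than $k$ spaces lie strictly between its ends, and *shallow* if fewer than $k$ beads do. Otherwise we call it *middle*.

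Given two or three consecutive runners $X,Y,\dots$, a *row* consists of consecutive positions $X_j,Y_j,\dots$, one on each. We record its contents by writing $1$ for a bead and $0$ for a space. If $Y$ is the class $i$, the *addable rows* $10$ and *removable rows* $01$ of $(X,Y)$ correspond to the addable and removable $i$-nodes. Later rows give higher nodes.

### 2.2. Specht modules and Weyl modules

We use two settings: the Hecke algebra and $q$-Schur algebra at a primitive complex $e$th root of unity, and the symmetric group and classical Schur algebra in characteristic $p$, where $e=p$. Write $\ell_0(\lambda)$ and $\ell_p(\lambda)$ for the composition lengths of $S^\lambda$ in the two settings. Write $W_0(\lambda)$ and $W_p(\lambda)$ for those of the Weyl module $\Delta(\lambda')$, taken in rank at least $|\lambda|$. Both $\ell_0$ and $\ell_p$ are invariant under conjugation.

We need the following facts [J1, J2, JM1, M].

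1. Each decomposition number in characteristic $p$ is at least the corresponding one in characteristic zero with $e=p$.
2. $[\Delta(\lambda'):L(\mu')]=0$ unless $\mu\trianglerighteq\lambda$. For $e$-regular $\mu$ this multiplicity equals $[S^\lambda:D^\mu]$.
3. If $\lambda^R$ is the $e$-regularisation of $\lambda$, then $[S^\lambda:D^{\lambda^R}]=1$, and every composition factor has a label dominating $\lambda^R$.
4. $W_p(\lambda)=1$ if and only if $\lambda$ is a *Carter partition*, meaning that the $p$-adic valuation $\nu_p$ is constant on the hook lengths in each column. Also $W_0(\lambda)=1$ if and only if $\lambda$ has at most one non-flush runner and any such runner is a top runner. In that case $\lambda$ is $e$-regular.
5. For $e\ge3$, a hook $(a,1^b)$ with $a\ge2$, $b\ge1$ and $e\mid a+b$ has Specht module of length two in both settings. If $b\ge e$ and $e\nmid a-b+1$, then $W_0((a,b))=2$.

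### 2.3. Degrees and the sum formula

In characteristic zero, $[\Delta(\lambda'):L(\mu')]=d_{\lambda\mu}(1)$, where $d_{\lambda\lambda}(v)=1$ and otherwise $d_{\lambda\mu}(v)\in v\mathbb N[v]$ [LLT, A, VV]. A term $v^k$ represents a composition factor of *degree* $k$. If $\lambda$ is $e$-restricted of weight $w$, then $S^\lambda$ has a factor of degree $w$ [LLT].

A *move* replaces beads $x<y$ of $\lambda$ by beads at vacant positions $x-t$ and $y+t$, where $t>0$. Different moves give different partitions $\nu$. The Jantzen–Schaper formula [JM1], in the graded form of [R, ST], says that

$$\sum_\mu d'_{\lambda\mu}(1)\operatorname{ch}L(\mu')=\sum_\nu\pm\operatorname{ch}\Delta(\nu'). \tag{2.1}$$

The right-hand sum is over the moves for which exactly one of $t$ and $y-x+t$ is divisible by $e$.

In characteristic $p$, the formula shows that each factor of the radical of $\Delta(\lambda')$ occurs in some $\Delta(\nu')$, where $\nu$ comes from a move with $\nu_p(t)\ne\nu_p(y-x+t)$.

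### 2.4. Quotient-separated partitions

A partition is *quotient-separated* if there are no two runners each having a space before a bead on the other. Order the runners by the positions of their first spaces in the core. We write $[\lambda^0,\dots,\lambda^{e-1}]$ for any quotient-separated partition with these quotients, in this order. Its smallest runner is a bottom runner and its largest is a top runner.

The next result combines the classification of irreducible Specht modules [F1] with the formulae for Rouquier blocks [CT, LM, T]. The passage from Rouquier to quotient-separated partitions is in [F4, §§5.3–5.5].

**Proposition 2.1.** *Suppose $e\ge3$.*

1. *$\ell_0(\lambda)=1$ if and only if $\lambda$ has the form $[\alpha,\varnothing,\dots,\varnothing,\beta]$. In that case $\ell_p(\lambda)=W_p(\alpha')W_p(\beta)$.*
2. *Let $\lambda=[\alpha,\varnothing,\dots,(1),\dots,\varnothing,\beta]$, with $(1)$ in position $j$ and $1\le j\le e-2$. Then $\ell_0(\lambda)=2$ if and only if $\alpha=\varnothing$ when $j=1$, and $\beta=\varnothing$ when $j=e-2$. In that case $\ell_p(\lambda)=2W_p(\alpha')W_p(\beta)$.*

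## 3. The main result

To *sort* two adjacent runners is to change every row $01$ to $10$. The left runner becomes the union of the two sets of occupied rows, and the right runner becomes their intersection.

If the pair has no addable rows or no removable rows, interchanging the two runners is called a *reflection*. Thus a reflection removes all the removable $i$-nodes of a partition with no addable $i$-nodes, or does the reverse. Partitions linked by reflections are *equivalent*, written $\sim$.

From now on $e\ge3$ and $f=e-1$. Display a partition $\kappa$ on $f$ runners, and insert a further runner with quotient $\alpha$, early enough to be a bottom runner. We call the resulting partition $\langle\alpha,\kappa\rangle$. It is well defined up to equivalence (§5.1), and every partition with a bottom runner has this form.

We consider five families.

- **(A)** $[\alpha,\varnothing,\dots,(1),\dots,\varnothing,\beta]$, with $(1)$ in position $j$ and $1\le j\le e-2$. Here $\alpha=\varnothing$ if $j=1$, and $\beta=\varnothing$ if $j=e-2$.
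- **(B)** $(a,1^b)$, with $a\ge2$, $b\ge1$ and $e\mid a+b$.
- **(C)** $\langle\alpha,(a,1^b)\rangle$, with $1\le b<f$, $f\mid a+b$ and $a+b\ge2f$.
- **(D)** $\langle\alpha,(a,b)\rangle$, with $a\ge b\ge f$ and $f\nmid a-b+1$. If $e=3$ and $\alpha\ne\varnothing$, we also require $a>b$.
- **(E)** $(3^3)$, when $e=3$.

Call $(a,b)$ *$m$-admissible* if $\nu_p(j)=\nu_p(j+d)$ whenever $d$ is the floor or ceiling of $(a-b+1)/m$ and the integer $j$ satisfies $1\le j\le b/m$ and $j+d\le(a+1)/m$.

> **Theorem 3.1.** *Let $e=p$ be an odd prime, and let $\lambda$ be any partition. Then $S^\lambda$ has exactly two composition factors in characteristic $p$ if and only if $\lambda$ or $\lambda'$ is equivalent to one of the following:*
>
> - *a partition in (A), with $\alpha'$ and $\beta$ Carter partitions;*
> - *a partition in (B) or (E);*
> - *a partition in (C), with $\alpha'$ a Carter partition;*
> - *a partition in (D), with $\alpha'$ a Carter partition and $(a,b)$ $(p-1)$-admissible;*
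> - *$[\alpha,\varnothing,\dots,\varnothing,\beta]$, with $\alpha'$ a Carter partition and $W_p(\beta)=2$.*

The last condition is made explicit by the next theorem. Its recursion terminates because $|\beta|\le|\kappa|/p$.

**Theorem 3.2.** *Let $p$ be odd, and display $\kappa$ on $p$ runners. Then $W_p(\kappa)=2$ if and only if one of the following holds.*

1. *$\kappa=[\varnothing,\dots,\varnothing,\beta]$ with $W_p(\beta)=2$.*
2. *$\kappa=[\varnothing,\dots,(1),\dots,\varnothing,\beta]$ with $(1)$ in position $j$, where $0\le j\le p-2$. Here $\beta$ is a Carter partition, and $\beta=\varnothing$ if $j=p-2$.*
3. *$\kappa\sim(a,1^b)$ with $1\le b<p$, $p\mid a+b$ and $a+b\ge2p$.*
4. *$\kappa\sim(a,b)$ with $b\ge p$, $p\nmid a-b+1$ and $(a,b)$ $p$-admissible.*

Both theorems rest on the following.

**Theorem 3.3.** *For every $e\ge3$, we have $\ell_0(\lambda)=2$ if and only if $\lambda$ or $\lambda'$ is equivalent to a partition in one of (A)–(E).*

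**Example.** For $p=3$ we may take $\langle(1),(3,1)\rangle=(6,2,1^3)$. This partition is neither $3$-regular nor $3$-restricted, and it lies in (C). So its Specht module has length two.

## 4. Restriction functors

We use the functors $e_i$ and $f_i$ and their divided powers [BK1, BK2]. For a simple module $D$, let $\varepsilon_i(D)$ be the largest $r$ with $e_i^{(r)}D\ne0$. For this $r$, the module $e_i^{(r)}D$ is simple and determines $D$.

The resulting crystal is the same in both settings. Simple modules may be labelled by $e$-regular partitions, as $D^\mu$, or by $e$-restricted partitions, as $D_\mu$. In either labelling, $\varepsilon_i$ depends only on the sequence of addable and removable $i$-nodes, and a non-empty label has $\varepsilon_i>0$ for some $i$. If an $e$-regular label has no removable $i$-node, the raising crystal operator adds its highest addable $i$-node.

In characteristic zero, put $[S^\lambda]=\sum_\mu d_{\lambda\mu}(v)[D^\mu]$. Then $e_i$ lifts to an operator $E_i$ with

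$$E_i[S^\lambda]=\sum v^{\,a-b}[S^{\lambda^-}]. \tag{4.1}$$

The sum is over the removable rows; $\lambda^-$ is obtained by changing that row to $10$, and $a$ and $b$ count the later addable and later removable rows respectively.

The coefficients of $E_i^{(r)}[D]$ in the basis of simple classes lie in $\mathbb N[v,v^{-1}]$ and are invariant under $v\mapsto v^{-1}$. For $r=\varepsilon_i(D)$, this element is a simple class.

Suppose a pair of runners has $r$ removable rows. A composition factor $D$ of $S^\lambda$ *survives* sorting if $\varepsilon_i(D)=r$. Let $N$ be the number of pairs consisting of a removable row and a later addable row. The branching rules give the following.

**Lemma 4.1.** *The functor $e_i^{(r)}$ matches the surviving factors of $S^\lambda$ with the factors of the sorted Specht module, preserving multiplicities. In characteristic zero, a surviving factor has degree $N$ more than its image. If there are no addable rows, every factor survives. In particular, equivalent partitions have Specht modules of the same length.*

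We use two criteria for sorting to reduce the length. The first is Fayers's lemma in [F4, §5.2], together with its conjugate. It is stated there for prime $e$, but its proof, which is combinatorial given the regularisation theorem, uses only $e\ge3$.

**Lemma 4.2.** *Suppose every composition factor survives sorting. Then a divisible hook from a removable row to a later addable row is steep. A divisible hook from an addable row to a later removable row is shallow.*

**Lemma 4.3.** *If three consecutive runners have a row $010$ and a row $101$, then sorting either of the two adjacent pairs strictly reduces the composition length.*

*Proof.* Let $a,b,c,d$ count the rows $010$, $101$, $001$, $011$ respectively, and let the middle runner be the class $i$. Sort the right pair, then the left pair, then the right pair again. This removes $b+c$, $a+c+d$ and $d$ nodes in turn. So some factor $D$ has these string parameters for the word $(i+1,i,i+1)$.

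In a crystal of type $A_2$, an element with string parameters $(t_1,t_2,t_3)$ for this word has $\varepsilon_i=\max(t_3,t_2-t_1)$ [Li]. Hence $\varepsilon_i(D)=\max(d,a+d-b)<a+d$. The left pair has $a+d$ removable rows, so $D$ does not survive its sorting.

Starting with the left pair instead gives a factor with $\varepsilon_{i+1}=\max(c,b+c-a)<b+c$, which does not survive sorting the right pair. ∎

## 5. The abacus

### 5.1. Reflections

In this subsection the number of runners may be any integer at least $2$.

Interchanging a runner $Z$ with a neighbour $P$ *slides* $Z$ one step relative to the display formed by the other runners. This is a reflection if both runners are flush. It is also a reflection if the beads of $Z$ precede the spaces of $P$ both before and after the interchange.

Thus a bottom runner may be slid to any position in which it is still a bottom runner. So $\langle\alpha,\kappa\rangle$ is well defined up to equivalence, and its class depends only on $\alpha$ and the class of $\kappa$.

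**Lemma 5.1.**

1. *Sorting destroys the divisible hooks joining an addable row and a removable row. The other divisible hooks correspond to those of the sorted partition, with the same numbers of beads and spaces between their ends.*
2. *Reflections preserve the weight, the number of middle hooks, and the existence of a top runner, of a bottom runner, and of a flush bottom runner.*

*Proof.* (1) Hooks on other runners are unaffected. Every remaining hook on the pair starts in a row $00$ or ends in a row $11$, and the assertion follows by inspecting its other end.

(2) The first two claims follow from (1). Let $Z$ be a bottom runner. It remains one unless the reflection interchanges it with a runner $P$ having a space in a row where $Z$ has a bead. In that case both are flush, $P$ has one bead fewer, and $P$ becomes a bottom runner. Conjugation deals with top runners. ∎

Call a pair $(X,Y)$ of adjacent runners *terminal* if the last bead of the display lies on $X$ and the pair has a removable row.

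**Lemma 5.2.** *A partition with no top runner is equivalent to one with a terminal pair. The divisible hooks ending at the last bead correspond under this equivalence, with steepness preserved.*

*Proof.* Let $X$ carry the last bead. There is a space $x$ on $X$ and a later bead $y$ off $X$. As long as $X$ and its right neighbour have no removable row, interchange them. Each step is a reflection which moves $x$ past one position off $X$, and $x$ cannot pass $y$. So the process stops at a terminal pair. The last claim follows from Lemma 5.1(1). ∎

### 5.2. A characterisation of $(3^3)$

**Lemma 5.3.** *Let $e\ge3$, and suppose $\lambda$ has at most one middle hook. Suppose also that a steep hook $(x,\omega)$ ends at the last bead, and a shallow hook $(\sigma,y)$ starts at the first space. Then $e=3$ and $\lambda=(3^3)$.*

*Proof.* A *window* is a set of $e$ consecutive positions. By the pigeonhole principle, $(x,\omega]$ contains a window full of beads and $[\sigma,y)$ contains an empty window.

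We claim that $[\sigma,x]$ contains an empty window or $[y,\omega]$ contains a full one. This is clear if $y<x$. Otherwise suppose the claim fails, and put $L=y-x-1$ and $y-\sigma=le$. Then $[\sigma,x]$ has at least $l-\lceil L/e\rceil$ beads, so $(x,y)$ has at most $\lceil L/e\rceil-1$ beads. In the same way it has at most $\lceil L/e\rceil-1$ spaces. This gives $L\le2\lceil L/e\rceil-2$, which is impossible for $e\ge3$.

Conjugating if necessary, assume $[\sigma,x]$ contains an empty window. So an empty window precedes a full one.

As a window advances, each increase in its number of beads from $j$ to $j+1$, with $1\le j\le e-2$, gives a middle hook of length $e$. Hence $e=3$, the count rises from $1$ to $2$ exactly once, and the unique middle hook has length $3$.

Choose an empty window $[-2,0]$ and a later full window $[t,t+2]$ as close together as possible. Consider a hook joining the two windows. Cutting it into windows shows that it can be shallow only if it starts at $-2$, and steep only if it ends at $t+2$.

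Suppose $t>1$. Then position $1$ is a bead and $t-1$ is a space, so $t\ge3$. The hook starting at $-1$ or the one starting at $0$ is middle, so it has length $3$, forcing $t=3$. But then $(0,3)$ and $(-1,5)$ are both middle. Hence $t=1$.

Renumber so that positions $0,\dots,5$ read $000111$. The first bead among $6,7,8$ would end a middle hook of length $6$, so these are spaces. Likewise $-3,-2,-1$ are beads. Consequently every window after $[6,8]$ has at most one bead, and every window before $[-3,-1]$ has at least two.

So $[0,2]$ and $[3,5]$ are the only empty window and later full window, and therefore $x=2$. Counting spaces window by window, steepness forces $\omega=5$.

If $\sigma<0$, then the first window of $[\sigma,y)$ has at least two beads and at most one of its windows is empty. This contradicts shallowness. Thus $\sigma=0$ and $\lambda=(3^3)$. ∎

## 6. Weyl modules in characteristic zero

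In this section $\kappa$ is displayed on $f\ge2$ runners, and $W_0(\kappa)$ refers to a primitive $f$th root of unity.

### 6.1. Adding a bottom runner

Call the inserted runner $Z$ of $\langle\alpha,\kappa\rangle$ *remote* if it is a bottom runner for every partition with the same core and no greater weight. We can always slide $Z$ to a remote position. The block then consists of partitions $\langle\gamma,\mu\rangle$, and such a partition is $e$-regular exactly when $\gamma=\varnothing$.

The runner removal theorem [JM2] states that

$$d_{\langle\varnothing,\kappa\rangle\langle\varnothing,\mu\rangle}(v)=d_{\kappa\mu}(v),$$

with $e$ runners on the left and $f$ on the right. So $W_0(\kappa)=\ell_0(\langle\varnothing,\kappa\rangle)$. Since $Z$ can be slid away from any given pair, Lemma 4.1 and the crystal rule also apply to these Weyl modules.

**Proposition 6.1.** *We have $\ell_0(\langle\alpha,\kappa\rangle)\ge W_0(\kappa)$. Equality holds if and only if $\alpha=\varnothing$ or every $\mu$ with $d_{\kappa\mu}\ne0$ is $f$-regular.*

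*Proof.* Take $Z$ remote, and represent $S^{\langle\gamma,\mu\rangle}$ by the tensor $s_\gamma\otimes s_{\mu'}$ of Schur functions. Write $p_k$ for the power sums.

The ungraded Grothendieck group of the Hecke algebras is the ring of symmetric functions modulo $p_e,p_{2e},\dots$ [LLT]. So the signed sum obtained by adding a rim hook of length $ke$ to a partition in all possible ways is zero.

A bead moving $ke$ places on $Z$ passes $kf$ beads off $Z$. A bead moving on another runner passes no bead of $Z$. Thus, by the Murnaghan–Nakayama rule, this signed sum is given by multiplication by

$$(-1)^{kf}\,(p_k\otimes1-1\otimes p_{kf}).$$

It follows that $s_\alpha\otimes s_{\kappa'}$ and $1\otimes(s_\alpha\circ p_f)s_{\kappa'}$ represent the same class. By runner removal, $\ell_0(\langle\alpha,\kappa\rangle)$ is the length of $\Delta(\kappa')\otimes V(\alpha)^{\mathrm{Fr}}$, where $V(\alpha)$ is the classical irreducible module.

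For $f$-restricted $\rho$, Lusztig's tensor product theorem [Lu] gives $L(\rho+f\tau)=L(\rho)\otimes V(\tau)^{\mathrm{Fr}}$. So this factor contributes the length of $V(\tau)\otimes V(\alpha)$. That length is $1$ if $\tau$ or $\alpha$ is empty, and at least $2$ otherwise. ∎

### 6.2. Weyl modules of length two

**Lemma 6.2.** *Suppose $W_0(\kappa)=2$, with second factor $L(\mu')$. Then this factor has degree $1$, and every $\nu$ in (2.1) dominates $\mu$.*

*Proof.* If the degree is $k$, the left side of (2.1) is $k\operatorname{ch}\Delta(\mu')$ plus a combination of terms $\operatorname{ch}\Delta(\nu')$ with $\nu\vartriangleright\mu$. Compare coefficients. ∎

**Proposition 6.3.** *$W_0(\kappa)=2$ if and only if one of the following holds.*

- *(a) $\kappa=[\varnothing,\dots,(1),\dots,\varnothing,\beta]$ with $(1)$ in position $j$, where $0\le j\le f-2$, and $\beta=\varnothing$ if $j=f-2$.*
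- *(b) $\kappa\sim(a,1^b)$ with $1\le b<f$, $f\mid a+b$ and $a+b\ge2f$.*
- *(c) $\kappa\sim(a,b)$ with $b\ge f$ and $f\nmid a-b+1$.*

*Proof.* Sufficiency in (a) follows from Proposition 2.1 applied to $\langle\varnothing,\kappa\rangle$. For (b) and (c) it follows from §2.2(5), since $\langle\varnothing,(a,1^b)\rangle$ may be taken to be a hook of size divisible by $e$. Now suppose $W_0(\kappa)=2$.

**Case 1: $\kappa$ has a top runner, with quotient $\beta$.** The conjugate of $\langle\varnothing,\kappa\rangle$ has the form $\langle\beta',\xi\rangle$, and Proposition 6.1 gives $W_0(\xi)\le2$.

The partition $\langle\varnothing,\xi\rangle$ has a flush top runner, so it is $e$-restricted. It therefore has a factor whose degree is the weight of $\xi$. By Lemma 6.2 this weight is at most $1$, and it is not $0$ because $W_0(\kappa)\ne1$.

So the other runners of $\kappa$ have total weight $1$, and $\kappa$ is quotient-separated. Proposition 2.1 now gives (a).

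**Case 2: $\kappa$ has no top runner.** We may assume that there is a terminal pair $(X,Y)$. For this pair $N\ge1$, so Lemmas 4.1 and 6.2 give $N=1$, and the sorted Weyl module is irreducible.

Thus there is a single removable row $k$, followed by a single addable row $l$, and $X_l$ is the last bead. By the crystal rule, the label $\mu$ of the second factor has $\mu_1=\kappa_1+1$. Lemma 6.2 therefore gives the following.

$(*)$ Every move in (2.1) places a bead later than $X_l$.

By §2.2(4), after sorting the union is a top runner and all other runners are flush. Number the rows so that the rows $11$ are those with negative index. Let $U$ be the set of rows containing one bead. Then $Y$ has beads in the negative rows and in row $k$, while $X$ has beads in the negative rows and in $U\setminus\{k\}$.

Suppose $k=0$, so that $U=\{0,l\}$. Then $l\ge2$, since otherwise $Y$ is a top runner. No bead off $X$ lies after $X_1$. Slide the flush runners with no bead after $X_0$ until all positions before $X_0$ are occupied. Then permute the flush runners so that the beads between $X_0$ and $X_1$ come first. This gives (b).

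Now suppose $k\ge1$, and let $z$ be the last bead on a third runner. We claim that $z<Y_0$.

- If $z>Y_k$, move $Y_k$ to $Y_{k-1}$ and $z$ to $z+f$. There is no top runner, so $z+f<X_l$, contradicting $(*)$.
- If $Y_0<z<Y_k$, choose $0<t<f$ with $z-t$ on $Y$. Move $z$ to $z-t$ and $Y_k$ to $Y_k+t$. Since $Y_k+t<X_{k+1}\le X_l$, this again contradicts $(*)$.

So the claim holds, and the other runners can be slid freely to earlier positions. If $U\subseteq\{0,k,l\}$, exactly two beads follow the first space on $X\cup Y$. Sliding the other runners up to this space gives (c).

If $l>k+1$, then $U\subseteq\{0,k,l\}$. Indeed, for $j\in U$ with $0<j<k$, moving $X_j$ to $Y_{j-1}$ and $Y_k$ to $X_{k+1}$ would contradict $(*)$.

Finally let $l=k+1$. Slide the other runners early, and so that $(Y_{j-1},X_j)$ is row $j$ of an adjacent pair. Sort this pair. The resulting left runner $P$ has beads in the rows $j\le0$ and in $U\setminus\{k\}$. The right runner $Q$ has beads in the rows $j<0$, in row $l$, and in row $0$ if $0\in U$.

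Slide again, so that $(Q_{j-1},P_j)$ is row $j$ of an adjacent pair. Row $l+1$ is addable. Each $j\in U\setminus\{0,k\}$ gives a removable row, except for $j=1$ when $0\in U$. In particular, row $l$ is removable. The Weyl module has length at most two, so $N\le1$ for this pair.

Hence either $U\subseteq\{0,k,l\}$, or $U=\{0,1,k,l\}$ with $k\ge2$. In the latter case the sorting was a reflection. The runners $P$ and $Q$ are not flush, and only $P_l$ and $Q_l$ follow their first space $Q_1$. So (c) holds again. ∎

## 7. Proof of Theorem 3.3

### 7.1. Notation and assumptions

Consider first a partition $\langle\alpha,\kappa\rangle$. By Proposition 6.1 and §2.2(4), it has $\ell_0=2$ exactly when $W_0(\kappa)=2$ and either $\alpha=\varnothing$ or both factors have $f$-regular labels.

In case (a) of Proposition 6.3, Proposition 2.1 gives family (A). For the hooks and two-part partitions in (b) and (c), every partition dominating $\kappa$ is $f$-regular, except for $\kappa$ itself when $f=2$ and $\kappa=(a,a)$. This gives (C) and (D). So the theorem holds when $\lambda$ or $\lambda'$ has a bottom runner.

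Family (B) has length two by §2.2(5). The module $S^{(3^3)}$ has length two in characteristic $3$ [J1], and it is reducible in characteristic zero by Proposition 2.1. So (E) has length two in both settings.

It remains to prove necessity under the following assumptions.

> $\ell_0(\lambda)=2$, and $\lambda$ has neither a top nor a bottom runner. Theorem 3.3 holds for partitions of smaller weight.

These assumptions are preserved by reflections and conjugation.

**Lemma 7.1.** *Suppose a pair of runners of $\lambda$ has both addable and removable rows, and sorting it gives an irreducible Specht module. Then all other runners are flush. After sorting, the union is a top runner and the intersection is a bottom runner.*

*Proof.* Apply Proposition 2.1(1) to the sorted partition. A third runner cannot be its top or bottom runner, since it would then be one for $\lambda$. The union has at least two more beads than the intersection, so the intersection is not a top runner and the union is not a bottom runner. ∎

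Apply Lemma 5.2 to both $\lambda$ and $\lambda'$, obtaining two terminal pairs. There are two cases.

### 7.2. First case

Suppose sorting one of the terminal pairs gives an irreducible module. We show that $\lambda$ is equivalent to a partition in (B). We may assume that the pair is $(X,Y)$ in $\lambda$ itself. All other runners are flush, by Lemma 7.1.

The first space cannot lie on a flush runner, since that would be a bottom runner. So it lies in some row $k$ of $(X,Y)$. Let $X_l$ be the last bead.

For a flush runner $Z$, let $h(Z)$ be the index for which $X_{h(Z)}$ lies between the last bead and the first space of $Z$. Since $Z$ is neither a top nor a bottom runner,

$$k<h(Z)<l.$$

Adjacent flush runners may be permuted without changing $h$. Row $k$ contains a bead, because the union is a top runner after sorting.

**Step 1: $Y$ is flush.** Fix a third runner $Z$ and a removable row $t$.

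If $t\le h(Z)$, place $Z$ immediately to the left of $X$. Rows $t$ and $l$ of $(Z,X,Y)$ read $101$ and $010$. Lemmas 4.3 and 7.1, applied to $(Z,X)$, show that $Y$ is flush.

Otherwise we may assume that every removable row is later than $h(Z)$, so row $k$ is addable. Place $Z$ immediately to the right of $Y$. Rows $k$ and $t$ of $(X,Y,Z)$ read $101$ and $010$, so the same lemmas applied to $(Y,Z)$ show that $X$ is flush. This is false, because $X_t$ is a space and $X_l$ is a bead.

**Step 2: the values of $h$.** Now $X$ is the only non-flush runner. Place any two other runners $Z$ and $Y$ immediately to its left and right. Rows $k$ and $l$ read $101$ and $010$, so Lemma 7.1 applies to both pairs.

Suppose $h(Y)<h(Z)$. The intersection of $Z$ and $X$ is a bottom runner, so $X$ has no bead in a row $j$ with $h(Y)<j\le h(Z)$. The union of $X$ and $Y$ is a top runner, so $X$ has no space in a row $j$ with $h(Y)\le j<h(Z)$. Hence $h(Z)=h(Y)+1$.

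Let $h$ be the least of the values $h(Z)$. We have shown that the only other possible value is $h+1$, and that if it occurs then $X_h$ is a bead and $X_{h+1}$ is a space.

Arrange the flush runners to the right of $X$ in decreasing order of their values. Let $r$ be the number of spaces on $X$ in rows before $h$, and $m$ the number of beads on $X$ in rows after $h$.

If $r=m=1$, then $\lambda$ is a hook of size $(l-k)e$, as required. Otherwise we may assume $m\ge2$, since conjugation exchanges $r$ and $m$.

**Step 3: $m\ge2$ is impossible.** Let $Z$ and $Y$ be the left and right neighbours of $X$ in this arrangement. Let $E$ and $E'$ be the operators (4.1) for $(Z,X)$ and $(X,Y)$ respectively.

The first pair has $m$ removable rows, with no addable row after any of them. The second has $r$ removable rows, all preceding its addable rows. Each application of $E$ destroys one of these addable rows. Hence

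$$E'^{(r)}E^{(j)}[S^\lambda]=v^{-rj}E^{(j)}E'^{(r)}[S^\lambda]\qquad(0\le j\le m). \tag{7.1}$$

Let $\nu$ be obtained by sorting $(X,Y)$. Then $S^\nu$ is a simple module $D$, and $E'^{(r)}[S^\lambda]=v^d[D]$ for some $d$. Lemma 4.1, together with (7.1) for $j=m$, shows that $S^\lambda$ has factors of degrees $d$ and $d-rm$. So

$$[S^\lambda]=v^d[D_1]+v^{d-rm}[D_2].$$

Taking $j=1$ in (7.1) gives

$$v^{d-r}E[D]=v^dE'^{(r)}E[D_1]+v^{d-rm}E'^{(r)}E[D_2]. \tag{7.2}$$

Up to shifts, $E[D]$ is the sum of the Specht classes obtained by removing the last node from one of the first $m$ rows of $\nu$. These nodes lie in different ladders, because the numbers $t+(e-1)\nu_t$ strictly decrease for $t=1,\dots,m$. So the resulting partitions have different regularisations.

By §2.2(3), a dominance-minimal one of these regularisations labels a factor of total multiplicity one in $E[D]$. Its coefficient is invariant under $v\mapsto v^{-1}$, so it equals $1$. Comparing coefficients in (7.2) gives

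$$v^{d-r}=v^dg_1+v^{d-rm}g_2,$$

where $g_1,g_2\in\mathbb N[v,v^{-1}]$ are invariant under $v\mapsto v^{-1}$. One of them must be $1$ and the other $0$. This is impossible, since $r\ge1$ and $m\ge2$.

### 7.3. Second case

Now suppose that all factors survive the sorting of each terminal pair. By Lemmas 4.2 and 5.2, $\lambda$ has a steep hook ending at its last bead and a shallow hook starting at its first space.

By Lemma 4.2, sorting a terminal pair destroys no middle hook. It lowers the weight, so by induction and Lemma 5.1, $\lambda$ has the same number of middle hooks as some partition in (A)–(E).

Each of those has at most one middle hook. Hooks on a bottom runner are steep and hooks on a top runner are shallow, which settles (A). In (B) and (C), only the corner hook of $(a,1^b)$ can be middle. In (D), a middle hook must have length $e$ and end at the last bead. The partition $(3^3)$ has exactly one.

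Lemma 5.3 now gives $e=3$ and $\lambda=(3^3)$. This completes the proof of Theorem 3.3. ∎

## 8. Proof of the main theorem

Let $e=p$ and $f=p-1$. Call $\lambda$ *stable* if $\ell_p(\lambda)=\ell_0(\lambda)$. By §2.2(1), this means that $S^\lambda$ has the same decomposition numbers in both settings. By Lemma 4.1, sorting preserves stability.

We have $\ell_p(\lambda)=2$ exactly when either $\ell_0(\lambda)=2$ and $\lambda$ is stable, or $\ell_0(\lambda)=1$ and $\ell_p(\lambda)=2$. Proposition 2.1 deals with the second possibility and with (A). We have seen that (B) and (E) are stable. So only (C) and (D) remain.

### 8.1. Removing a node

Take the inserted runner $Z$ to be remote. Then $\langle\gamma,\mu\rangle$ is $p$-restricted exactly when $\mu$ is $f$-restricted.

The following argument is modelled on the ladder construction of [LLT]. Induction sequences of this kind also occur in the study of Rouquier blocks [EK].

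**Lemma 8.1.** *Suppose $\kappa$ has at most $f$ parts, and $D_{\langle\gamma,\varnothing\rangle}$ is a composition factor of $S^{\langle\alpha,\kappa\rangle}$ in characteristic $p$. Then $\kappa=(k^f)$ for some $k\ge0$.*

*Proof.* Let $Z$ be the class $i$. A *pass of size $m$* applies $f_i^{(m)},f_{i-1}^{(m)},\dots,f_{i-p+1}^{(m)}$ in this order. Apply passes of sizes $\gamma_1,\gamma_2,\dots$ to the projective Specht module labelled by the core $\langle\varnothing,\varnothing\rangle$. The result is a projective module $P$. Call a partition *reachable* if its character occurs in the ordinary character of $P$.

The partition $\langle\gamma,\varnothing\rangle$ is reachable: in pass $j$, move the first $\gamma_j$ spaces of $Z$ earlier by $p$ positions.

It is also dominance-minimal among reachable partitions. To see this, suppose $\langle\delta,\mu\rangle\trianglelefteq\langle\gamma,\varnothing\rangle$ is reachable. Comparing first parts gives $\mu=\varnothing$, and then comparing columns gives $\delta\trianglelefteq\gamma$. A pass moves each space at most $p$ positions. So $\delta$ is built from horizontal strips of sizes $\gamma_1,\gamma_2,\dots$, whence $\delta\trianglerighteq\gamma$ and $\delta=\gamma$.

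By unitriangularity, the projective cover of $D_{\langle\gamma,\varnothing\rangle}$ is a summand of $P$. Hence $\langle\alpha,\kappa\rangle$ is reachable.

Follow a sequence of passes leading to $\langle\alpha,\kappa\rangle$. After each pass the partition has the form $\langle\delta,\mu\rangle$, where $\mu\subseteq\kappa$ has empty $f$-core. During a pass each bead moves at most one step, except that a bead may move onto $Z$ and then off it.

So each pass adds at most one node to each row of $\mu$. The number added is a multiple of $f$, and there are at most $f$ rows. Thus it adds either nothing or one node to each of the $f$ rows. ∎

**Lemma 8.2.** *Suppose $\kappa\ne\varnothing$ has at most $f$ parts, and its removable nodes have distinct $f$-residues. If $\alpha\ne\varnothing$, suppose also that $\kappa$ is not of the form $(k^f)$. Then $\langle\alpha,\kappa\rangle$ is stable if and only if $\langle\alpha,\kappa^-\rangle$ is stable for every $\kappa^-$ obtained by removing a node from $\kappa$.*

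*Proof.* After sliding $Z$, each removal is a sorting. This proves the "only if" part.

For the converse, note that sliding a remote runner is a reflection for the whole block, and preserves the labels $\langle\gamma,\mu\rangle$ of simple modules.

Suppose $\mu$ is non-empty and $f$-restricted. Then $\varepsilon_j(\mu)>0$ for some $f$-residue $j$. Slide $Z$ away from the corresponding pair of runners. For this pair, $\langle\alpha,\kappa\rangle$ has at most one removable row.

By Lemma 4.1, the multiplicity of $D_{\langle\gamma,\mu\rangle}$ is either zero in both settings, or equal in both settings to the same decomposition number for some $\langle\alpha,\kappa^-\rangle$. So the two multiplicities agree. Lemma 8.1 excludes the labels with $\mu=\varnothing$, unless $\kappa=(k^f)$.

In that remaining case $\alpha=\varnothing$, and we use regular labels $\langle\varnothing,\mu\rangle$ with $\mu\trianglerighteq\kappa$. The label $\mu=\kappa$ has multiplicity one. Every other such $\mu$ is $f$-regular, so the preceding argument applies. ∎

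### 8.2. The proof of Theorem 3.1

For (C), apply Lemma 8.2 once. Both $(a-1,1^b)$ and $(a,1^{b-1})$ have $W_0=1$, and any non-empty quotient has just one part. One-part partitions are Carter partitions. So by Proposition 2.1, $\langle\alpha,(a,1^b)\rangle$ is stable exactly when $\alpha'$ is a Carter partition.

For (D), apply Lemma 8.2 repeatedly, stopping at a partition $(a^*,b^*)$ as soon as $b^*=0$ or $f\mid a^*-b^*+1$. The hypotheses hold at every stage; when $f=2$ the process stops after one step.

A stopping point with $b^*=0$ is stable exactly when $\alpha'$ is a Carter partition. At any other stopping point, $a^*-b^*+1=df$, where $d$ is the floor or ceiling of $(a-b+1)/f$. Putting $l=\lfloor b^*/f\rfloor$, we have

$$\langle\alpha,(a^*,b^*)\rangle=[\alpha,\varnothing,\dots,\varnothing,(l+d-1,l)].$$

This is stable exactly when $\alpha'$ is a Carter partition and $\nu_p(j)=\nu_p(j+d)$ for $1\le j\le l$.

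For each positive value of $d$, the largest possible $b^*$ is $\min(b,\,a+1-df)$. It is attained by removing nodes from just one row. So the conditions together say that $\alpha'$ is a Carter partition and $(a,b)$ is $f$-admissible. ∎

### 8.3. The proof of Theorem 3.2

Here $\kappa$ has $p$ runners. If $W_p(\kappa)=2$, then either $W_0(\kappa)=1$, so that $\kappa=[\varnothing,\dots,\varnothing,\beta]$, or $\kappa$ is listed in Proposition 6.3 with $p$ in place of $f$. We decide when $W_p(\kappa)=2$ in each case.

Suppose $\kappa$ has a flush bottom runner. A partition in the same block dominating $\kappa$ has no space before the first space of $\kappa$. So that runner is unchanged and has no bead after any space. The partition is therefore $p$-regular, and hence $W_p(\kappa)=\ell_p(\kappa)$.

This applies in every case except (a) with $j=0$ and (b) with $b=p-1$. Proposition 2.1 and Theorem 3.1 then give the stated conditions. For (c), note that deleting a flush runner from $(a,b)$ gives a two-part partition on $p-1$ runners. The integer parts in the definition of admissibility are unchanged, so $p$-admissibility becomes $(p-1)$-admissibility.

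In (b) with $b=p-1$, every reflection fixes $(a,1^{p-1})$, and every partition dominating it is $p$-regular. So $W_p(\kappa)=\ell_p(\kappa)=2$.

Finally, let $\kappa=[(1),\varnothing,\dots,\varnothing,\beta]$. This partition is $p$-singular, so

$$W_p(\kappa)\ge1+\ell_p(\kappa)=1+W_p(\beta).$$

Thus $\beta$ must be a Carter partition. Conversely, suppose it is, and consider a move with $\nu_p(t)\ne\nu_p(y-x+t)$. The space $x-t$ has a later bead on its own runner, so it lies on the top or the bottom runner.

If it lay on the top runner, both beads would lie there too, and the Carter condition would make the valuations equal. So it lies on the bottom runner, and the move makes that runner a flush bottom runner.

By §2.3, all factors of the radical of $\Delta(\kappa')$ therefore have $p$-regular labels. Hence $W_p(\kappa)=1+\ell_p(\kappa)=2$. ∎

## 9. Self-conjugate partitions

Partitions in (C) and (D) have a bottom runner but no top runner, so they are not equivalent to self-conjugate partitions. Nor is a partition in the last family of Theorem 3.1, since self-conjugacy would force $\alpha'=\beta$.

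Thus only (A), (B) and (E) contribute to the self-conjugate case, which is the main theorem of [F4]. Family (A) gives the partitions of weight one and, for $p\ge5$, the R-partitions of type II. Family (B) supplies the remaining R-partitions of type I.

## 10. Index of notation

| Notation | Meaning | Section |
|---|---|---|
| $\ell_0,\ \ell_p$ | composition length of $S^\lambda$ | 2.2 |
| $W_0,\ W_p$ | composition length of $\Delta(\lambda')$ | 2.2 |
| $d_{\lambda\mu}(v)$ | graded decomposition number | 2.3 |
| $[\lambda^0,\dots,\lambda^{e-1}]$ | a quotient-separated partition | 2.4 |
| $\sim$ | equivalence under reflections | 3 |
| $\langle\alpha,\kappa\rangle$ | $\kappa$ with a bottom runner of quotient $\alpha$ inserted | 3 |
| $D^\mu,\ D_\mu$ | simple modules with regular and restricted labels | 4 |
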